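\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand\RR{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\bP{\mathbf P}
\newcommand\bQ{\mathbf Q}
\newcommand\TV{\mathrm{TV}}
\newcommand\err{\mathrm{err}}
\newcommand\Var{\mathrm{Var}}
\newcommand\cT{\mathcal T}
\newcommand\cR{\mathcal R}
\newcommand\cB{\mathcal B}
\newcommand\cJ{\mathcal J}
\title{On the complexity of sampling from a log-concave density\\ using a mean-square accurate gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of gradient evaluations needed to sample from a smooth and strongly log-concave density on $\RR^p$, from a warm start, when the available gradient is accurate in mean square under the target. Let $\kappa$ be the condition number and let $k\le p$ be the effective dimension, that is, the Fisher information divided by the smoothness constant. Up to logarithmic factors, we prove that the minimax complexity is $\kappa^{1/2}k^{1/4}$ whenever $k\ge\kappa^2$. For fixed $\kappa$ it is $p^{1/4}$. The upper bound is attained by a variant of the kinetic Langevin Monte Carlo algorithm, which tolerates a gradient error of constant size. The lower bound applies to every algorithm. It remains true if the error is polynomially small, if derivatives of any fixed order are supplied, and if polynomially many evaluations are made in parallel at each step. With exact gradients and fixed $\kappa$, it is known that $p^{o(1)}$ evaluations, or polylogarithmically many parallel steps, are enough. Neither speed-up can therefore be made robust to mean-square errors.
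\end{abstract}

\section{Introduction}

The problem of approximate sampling can be stated as follows. A density $\pi\propto e^{-f}$ on $\RR^p$ is accessible through evaluations of $\nabla f$. One wishes to produce, with as few evaluations as possible, a random vector whose law is close to $\pi$. We assume throughout that $f$ is $m$-strongly convex with an $M$-Lipschitz gradient, and we set $\kappa=M/m$.

A common approach is to discretize a Markov process that leaves $\pi$ invariant, such as the kinetic Langevin diffusion
\begin{equation}\label{kinetic}
dX_t=V_t\,dt,\qquad dV_t=-\big(\gamma V_t+\nabla f(X_t)\big)\,dt+\sqrt{2\gamma}\,dB_t .
\end{equation}
Freezing the gradient on short time intervals gives the kinetic Langevin Monte Carlo (KLMC) algorithm of \cite{CCBJ}. Dalalyan and Riou-Durand \cite{DRD} proved that it reaches a fixed Wasserstein accuracy in about $\kappa^{3/2}p^{1/2}$ steps. They also examined how much can be gained by tuning the friction and by using the Hessian. Both exponents have been lowered since. From a warm start, $\kappa^{1/2}p^{1/4}$ evaluations suffice up to logarithms \cite{CCLZ,YGC}, which is the scaling long associated with Hamiltonian Monte Carlo \cite{BPRSS}.

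This scaling is not a lower bound if $\nabla f$ can be evaluated exactly at arbitrary points: for $\kappa=2$, $p^{o(1)}$ evaluations are then enough \cite{OAI}. Such an oracle gives much more than the diffusion \eqref{kinetic} needs. Near equilibrium, the diffusion only visits points that are typical for $\pi$. By Girsanov's theorem, it is insensitive to replacing $\nabla f$ by a vector field $s$ such that
\begin{equation}\label{acc}
\E_\pi|s-\nabla f|^2\le\delta^2m
\end{equation}
with $\delta$ small. This is also the guarantee that score matching provides when the gradient is learned from data, and it is the standard assumption in that setting \cite{LLT,KV}. We call a Borel function $s$ satisfying \eqref{acc} a \emph{$\delta$-accurate oracle}. Such an oracle may be useless away from the typical set \cite{CCSW}. We therefore give the algorithm one initial point, drawn from an unknown law $\nu$ that is \emph{$\beta$-warm}, meaning that $\nu\le\beta\pi$.

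For $k\ge1$, let $\mathcal F(m,M,k)$ be the class of potentials as above, in any dimension $p$, such that
\[
\E_\pi|\nabla f|^2=\E_\pi\Delta f\le Mk .
\]
One can always take $k=p$, and $p\le\kappa k$ holds automatically. We refer to $k$ as the effective dimension. We address three questions.
\begin{itemize}\itemsep=0pt
\item[\bf Q1.] Can a discretization of \eqref{kinetic} tolerate errors of the form \eqref{acc} and still have the cost $\kappa^{1/2}p^{1/4}$, or even $\kappa^{1/2}k^{1/4}$?
\item[\bf Q2.] Can any algorithm that tolerates such errors do better?
\item[\bf Q3.] Do higher derivatives or parallel evaluations help?
\end{itemize}
Section~\ref{sec:up} answers the first question positively. Section~\ref{sec:low} contains the main result, a matching lower bound, which answers the other two negatively. To our knowledge, it is the first lower bound for sampling smooth and strongly log-concave targets from an $L^2$-accurate gradient that is polynomial in the dimension and applies to all algorithms with a warm start. It also shows that the costs of conditioning and of dimension multiply. Related work is discussed in Section~\ref{sec:rel}, and the proofs are in Sections~\ref{sec:pup} and~\ref{sec:plow}.

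\section{The bouncy KLMC and a bound on its error}\label{sec:up}

The algorithm combines the KLMC with the reflections and bounces of \cite{CCLZ,YGC}. Its state consists of a position $X$, a velocity $V$, and an anchor $Y$ at which the gradient is frozen. Its parameters are a friction $\gamma$, a step size $\tau$ and a horizon $T$. To avoid a clash with the target, we write $\varpi=3.14\ldots$

We start from $X_0\sim\nu$ and draw independently $V_0\sim\mathcal N(0,I_p)$ and $Y_0\sim\mathcal N(X_0,\tau^2I_p)$. Between events, $Y$ is constant and
\begin{equation}\label{algo}
dX_t=V_t\,dt,\qquad dV_t=-\big(\gamma V_t+s(Y)+\tau^{-2}(X_t-Y)\big)\,dt+\sqrt{2\gamma}\,dB_t .
\end{equation}
This equation is linear, so its transitions are explicit Gaussian laws. There are three kinds of events, each of which costs one evaluation of $s$.
\begin{itemize}\itemsep=0pt
\item \emph{Flips.} At the times $\varpi\tau,2\varpi\tau,\ldots$, replace $Y$ by $2X-Y$.
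\item \emph{Refreshments.} At the times of a Poisson process of rate $\gamma$, redraw $V\sim\mathcal N(0,I_p)$ and $Y\sim\mathcal N(X,\tau^2I_p)$ independently.
\item \emph{Bounces.} At the times of a Poisson process of rate $1/\tau$, compute $r=s(X)-s(Y)$. With probability $1\wedge\tau(r\cdot V)_+$, replace $V$ by $V-2(r\cdot V)r/|r|^2$.
\end{itemize}
The output is $X_T$.

\begin{theorem}\label{th:up}
There are universal constants $C,C'$ such that the following holds. Let $f\in\mathcal F(m,M,k)$, let $s$ be $\delta$-accurate, let $\nu$ be $\beta$-warm and let $\varepsilon\in(0,1/2)$. Set
\[
q=C\log\frac{2\kappa k\beta}{\varepsilon},\qquad \gamma=\sqrt m,\qquad \tau=\frac1{Cq\sqrt M\,k^{1/4}},\qquad T=\frac{C\log(\beta/\varepsilon)}{\sqrt m},
\]
and project the values of $s$ on the centered ball of radius $e^{q/4}\sqrt M$. Then
\[
\TV\big(\mathrm{Law}(X_T),\pi\big)\le\varepsilon+C'\beta\delta\log(\beta/\varepsilon).
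\]
With probability at least $1-\varepsilon$, at most $C'\kappa^{1/2}k^{1/4}\,q\log(\beta/\varepsilon)$ evaluations of $s$ are made.
\end{theorem}

The admissible error $\delta$ depends neither on the dimension nor on the condition number, and no regularity of $s$ is required.

The proof rests on two observations. First, adding $s(X_t)-\nabla f(X_t)$ to the drift of $V$ gives a process that preserves $\pi$ exactly, whatever $s$ is. Girsanov's theorem bounds the cost of removing this term by \eqref{acc}. Second, the stiff spring in \eqref{algo} and the flips leave unchanged a certain time-dependent combination of $V$ and $(Y-X)/\tau$. This combination plays the role of the momentum in \eqref{kinetic}, and it yields the mixing rate $\sqrt m$.

\section{A lower bound for all algorithms}\label{sec:low}

We now consider arbitrary randomized algorithms with unlimited computing power. An algorithm receives $X_0\sim\nu$ and queries the oracle in \emph{rounds}. The queries of one round may depend on all the answers of the earlier rounds. Bounds on the numbers of rounds and queries are meant to hold on every execution.

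We normalize $m=1$ and also allow a richer oracle. A \emph{$\delta$-accurate oracle of order $J$} returns $s(x)$ as in \eqref{acc}, together with approximations of $f(x)$ and of the partial derivatives of $f$ of orders $2,\ldots,J$. Outside a set of $\pi$-probability $\delta$, these derivatives must exist and the Euclidean norm of the vector of additional errors must be at most $\delta$.

\begin{theorem}\label{th:low}
For every $J\ge1$ there is a constant $C=C(J)$ such that the following holds. Let $\kappa\ge2$, $0<\delta\le1/p$ and $\Lambda=\log(1/\delta)$, and assume that $p\ge2$ and $p\ge C\kappa^3\Lambda^4$. Consider an algorithm that makes at most $1/\delta$ queries, in at most
\[
\frac{(\kappa p)^{1/4}}{C\Lambda}
\]
rounds. Then there are a potential $f\in\mathcal F(1,\kappa,8p/\kappa)$ on $\RR^p$, a $\delta$-accurate oracle of order $J$ and a $3$-warm initial law for which the output $\hat X$ satisfies $\TV(\mathrm{Law}(\hat X),\pi)>1/4$.
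\end{theorem}

For $k=8p/\kappa$, the quantity $(\kappa p)^{1/4}$ is of order $\kappa^{1/2}k^{1/4}$, so the two theorems match.

\begin{corollary}\label{cor}
Fix $a\ge2$. Let $Q$ be the least number of queries with which one can achieve total variation error $1/4$ for all $f\in\mathcal F(m,M,k)$, all $\delta$-accurate oracles and all $3$-warm initial laws. There are positive constants $c_a,C_a$ and a universal $\delta_0>0$ such that, if $\kappa\ge2$, $k\ge2\vee C_a\kappa^2\log^4k$ and $k^{-a}\le\delta\le\delta_0$, then
\[
c_a\,\frac{\kappa^{1/2}k^{1/4}}{\log k}\ \le\ Q\ \le\ C_a\,\kappa^{1/2}k^{1/4}\log k .
\]
\end{corollary}

\begin{proof}
For the upper bound, use Theorem~\ref{th:up} with $\varepsilon=1/16$ and stop when the query budget is exceeded. For the lower bound, use Theorem~\ref{th:low} with $p=\lfloor\kappa k/8\rfloor\le k^2$ and with $k^{-a}$ in place of $\delta$.
\end{proof}

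In the same way, for fixed $\kappa\ge2$ and with no constraint on $k$, the complexity in dimension $p$ is $p^{1/4}$ up to a factor $\log p$. The lower bound also has a consequence for algorithms that were not designed with \eqref{acc} in mind.

\begin{remark}\label{rem}
Suppose that an algorithm makes $Q$ queries. Suppose also that, for every oracle with $\sup|s-\nabla f|\le\delta_1$, its error is at most $1/8$ and each query has a $\beta_1$-warm law. Given a $\delta$-accurate oracle, replace it by $\nabla f$ wherever $|s-\nabla f|>\delta_1$. By Chebyshev's inequality, this changes the execution with probability at most $Q\beta_1\delta^2/\delta_1^2$. Hence Theorem~\ref{th:low} applies, with $\Lambda=O(\log p)$, if $Q$, $\beta_1$ and $1/\delta_1$ are polynomial in $p$. A sampler that works at polynomial precision can thus beat the bound only by making queries whose laws are not polynomially warm.
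\end{remark}

We now outline the proof. We add to a known potential a Gaussian field $U$ of variance $\sigma^2\asymp\Lambda$. Under the target, $U$ is close to $-\sigma^2$, so the oracle may stay silent wherever $U>-\sigma^2/3$. At a point that is several correlation lengths away from all the informative queries, $U$ is still nearly a centered Gaussian variable, and the oracle is silent. The algorithm thus advances by a few correlation lengths per round. For bounded $\kappa$, smoothness allows a correlation length of about $p^{1/4}$, whereas the distance to be covered is $p^{1/2}$.

To obtain the factor $\kappa^{1/2}$, we give each coordinate curvature of order $\kappa$ on an interval of length of order $1/\kappa$ around zero. The field varies only with the coordinates that lie in these intervals, where convexity permits it to be rougher. At a typical point there are only about $p/\kappa$ such coordinates. Yet a constant fraction of all $p$ coordinates must pass through these intervals before the initial point is forgotten. The perturbed potential need not be convex everywhere, since there are too many sign patterns for a union bound. We repair it by taking a convex envelope that leaves it unchanged on the typical set.

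\section{Related work}\label{sec:rel}

With exact gradients, the randomized midpoint method \cite{SL} reduces the dependence on the dimension to $p^{1/3}$. This is optimal for approximating the paths of \eqref{kinetic} \cite{CLW1}, but that lower bound does not concern sampling. The rate $\sqrt m$ for the diffusion itself was established in \cite{CLW2}. For Gaussian targets, the complexity is about $\min(\sqrt\kappa\log p,p)$ \cite{CDLLN}. For general targets with $\kappa=2$, it is subpolynomial \cite{OAI} but not polylogarithmic \cite{ZS}; see \cite{Serial} for sharper bounds. Polylogarithmically many parallel rounds suffice for fixed $\kappa$, even with gradient errors that are small in the supremum norm \cite{ACV}. Theorem~\ref{th:low} shows that this norm cannot be replaced by that of $L^2(\pi)$.

Under \eqref{acc}, guarantees for the overdamped Langevin algorithm from warm or data-based starts are given in \cite{LLT,KV}, and its failure from other starts is shown in \cite{CCSW}. The idea of erasing the oracle outside the typical set is used in the lower bounds of \cite{XP,KW} for diffusion models, where the oracle provides scores at all noise levels. Zhou and Suzuki \cite{ZS} use Gaussian perturbations of the potential, and the shift of their values under the target, to prove lower bounds for exact oracles. Our proof uses both ideas. The localization of the field in the stiff coordinates, which produces the product $\kappa^{1/2}k^{1/4}$, appears to be new. The convex envelope is a standard extension device \cite{ALM}.

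The harmonic motion with a frozen gradient, the reflection of the anchor and the residual bounces are due to Chen, Chewi, Lu and Zhang \cite{CCLZ} and to Yuan, Guo and Chen \cite{YGC}, who build on \cite{BVD,BGKR}. They prove the bound $\kappa^{1/2}p^{1/4}$ for exact oracles. What is new in Theorem~\ref{th:up} is the tolerance to \eqref{acc}, the replacement of $p$ by $k$, and the absence of any inner optimization or conditional sampling. Its proof uses the hypocoercivity method of \cite{DMS} in the form of \cite{FLL}, and a weighted Bochner identity in the spirit of \cite{DF}.

\section{Conclusion}

Let us return to the three questions. First, a simple modification of the KLMC tolerates a constant mean-square error in the gradient and costs $\kappa^{1/2}k^{1/4}$. Second, no algorithm does better in high effective dimension, even if the error is polynomially small. Third, this remains so with higher derivatives and with parallel evaluations. The table summarizes the complexities for $\kappa=2$ and a warm start, with logarithmic factors omitted in the last column.

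\begin{center}
\begin{tabular}{l|c|c}
\toprule
 & exact gradient & $L^2(\pi)$-accurate gradient\\
\midrule
queries & $p^{o(1)}$ \cite{OAI} & $p^{1/4}$ (Theorems \ref{th:up} and \ref{th:low})\\
rounds of polynomial width & at most $\mathrm{polylog}(p)$ \cite{ACV} & $p^{1/4}$ (Theorems \ref{th:up} and \ref{th:low})\\
\bottomrule
\end{tabular}
\end{center}

Two cases are not settled here. One is the regime where $k$ is smaller than $\kappa^2$. The other is the worst case in terms of $(\kappa,p)$ alone when $\kappa$ grows, for which our bounds are $\kappa^{1/4}p^{1/4}$ and $\kappa^{1/2}p^{1/4}$.

\section{Proof of the convergence of the bouncy KLMC}\label{sec:pup}

By scaling, assume that $M=1$, so that $m=1/\kappa$. Put $h=\tau^2$, so that $hq^2\sqrt k=C^{-2}$. The constants hidden in $\lesssim$ are universal and do not depend on $C$, which is chosen large at the end. A quantity is called \emph{negligible}, and is denoted by $\omega$, if it is at most $c(\kappa k\beta/\varepsilon)^ce^{-q/c}$ for such a constant $c$. Multiplication by a fixed power of $p\le\kappa k$ or of $T$ preserves this property.

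The Hessian $H=\nabla^2f$ exists almost everywhere, which suffices for the integrations by parts below. Let $L=\Delta-\nabla f\cdot\nabla$. We use the following standard facts \cite{BGL}. The operator $L$ is self-adjoint in $L^2(\pi)$ with core $C_c^\infty$, its spectral gap is at least $m$, and
\begin{equation}\label{bochner}
\E_\pi\big[\|\nabla^2\psi\|_{\rm HS}^2+\nabla\psi^\top H\nabla\psi\big]=\|L\psi\|_2^2,\qquad |\nabla e^{tL}a|\le\frac{\|a\|_\infty}{\sqrt{2t}} .
\end{equation}
We write $W=(Y-X)/\tau$ and let $\mu=\pi\otimes\mathcal N(0,I_p)\otimes\mathcal N(0,I_p)$, viewed as a law of $(X,V,W)$.

\subsection{Estimates at equilibrium}

\begin{lemma}\label{lem:mom}
Let $e^{-F}$ be a probability density, where $F$ is strongly convex with a $1$-Lipschitz gradient and $\mathcal I=\E|\nabla F|^2\le k$. Then, for every $j\ge2$, the $L^j(e^{-F})$ norms satisfy
\[
\|\nabla F\|_j\lesssim\sqrt k+j,\qquad \big\||\nabla F|^2-\mathcal I\big\|_j+\big\|\Delta F-|\nabla F|^2\big\|_j\lesssim j^2\sqrt k .
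\]
\end{lemma}

\begin{proof}
The Brascamp--Lieb inequality and $\nabla^2F\preceq I_p$ give $\Var\,\phi(|\nabla F|)\le\E\phi'(|\nabla F|)^2$. The law of $|\nabla F|$ thus satisfies a Poincar\'e inequality with constant $1$, which implies $\||\nabla F|-\E|\nabla F|\|_j\lesssim j$. The bounds on $\nabla F$ and on $|\nabla F|^2-\mathcal I$ follow.

Let $S=\Delta F-|\nabla F|^2$ and $t=\pm1/(2\sqrt k)$. The map $x\mapsto x+t\nabla F(x)$ is a bi-Lipschitz bijection, and $\log\det(I_p+t\nabla^2F)\ge(t-t^2)\Delta F$. A change of variables and the smoothness of $F$ yield
\[
1=\E\big[e^{F(x)-F(x+t\nabla F(x))}\det(I_p+t\nabla^2F(x))\big]\ge\E\exp\big\{(t-t^2)S-\tfrac32t^2|\nabla F|^2\big\}.
\]
The positive part of the last exponent therefore has $L^j$ norm $\lesssim j$. Using both signs of $t$, we get $\|S\|_j\lesssim\sqrt k\,(j+\|\nabla F\|_{2j}^2/k)\lesssim j^2\sqrt k$.
\end{proof}

The next lemma shows that the anchor is a typical point of $\pi$.

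\begin{lemma}\label{lem:warm}
Let $\pi_t=\pi*\mathcal N(0,tI_p)$. For $t\le h$ and every Borel set $A$, we have $\pi_t(A)\le e\,(\pi(A)\vee e^{-q})$.
\end{lemma}

\begin{proof}
The function $f_t=-\log\pi_t$ is strongly convex by Pr\'ekopa's theorem. Its gradient at $y$ is the conditional mean of $\nabla f(X)$ given $X+\sqrt tW=y$. Its Hessian is the conditional mean of $H(X)$ minus the conditional covariance of $\nabla f(X)$. Hence Lemma~\ref{lem:mom} applies to $f_t$. Since $\partial_t\pi_t=\frac12(|\nabla f_t|^2-\Delta f_t)\pi_t$, H\"older's inequality gives $\frac d{dt}\pi_t(A)^{1/q}\lesssim q\sqrt k$. For large $C$ we obtain
\[
\pi_t(A)^{1/q}\le\pi(A)^{1/q}+(eq)^{-1}\le(1+1/q)\,(\pi(A)\vee e^{-q})^{1/q}.\qedhere
\]
\end{proof}

Let $P$ be the projection on the ball of radius $e^{q/4}$. We have $|Ps-\nabla f|\le|Ps-P\nabla f|+e^{-q/4}|\nabla f|^2$. The square of the first term is at most $|s-\nabla f|^2\wedge4e^{q/2}$, and we can apply Lemma~\ref{lem:warm} to its level sets. The second term is controlled by Lemma~\ref{lem:mom} and by $|\nabla f(Y)|\le|\nabla f(X)|+|W|$. From now on we write $s$ for $Ps$ and set $\err=s-\nabla f$. We have shown that
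\begin{equation}\label{err}
\|\err(X)\|_{L^2(\mu)}+\|\err(Y)\|_{L^2(\mu)}\lesssim\delta\sqrt m+\omega .
\end{equation}

Part (a) of the following lemma says that the rate $1/\tau$ is sufficient for the bounces. Part (b) will show that they do not slow down the process.

\begin{lemma}\label{lem:res}
Under $\mu$, let $r_0=\nabla f(X)-\nabla f(Y)$.
\begin{itemize}\itemsep=0pt
\item[(a)] The expectation $\E(r_0\cdot V-1/\tau)_+$ is negligible.
\item[(b)] If $\psi$ is in the domain of $L$, then $\E(\nabla\psi(X)\cdot r_0)^2\lesssim\|L\psi\|_2^2+\omega\|\nabla\psi\|_\infty^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal I=\E_\pi|\nabla f|^2$ and
\[
D(x)=\E f(x+\tau W)-f(x)=\frac12\int_0^h\E\,\Delta f(x+\sqrt tW)\,dt .
\]
By Lemma~\ref{lem:mom} and Markov's inequality, the set $A=\{|\Delta f-\mathcal I|>1/h\}$ has $\pi(A)\le e^{-q}$. Moreover, $|D(x)-h\mathcal I/2|\le\frac12+\frac p2\int_0^h\bP(x+\sqrt tW\in A)\,dt$. By Lemma~\ref{lem:warm}, the set $\cB=\{|D-h\mathcal I/2|>1\}$ therefore has negligible $\pi$-probability.

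(a) Convexity and smoothness give $|r_0|^2\le2\{f(Y)-f(X)-\nabla f(X)\cdot(Y-X)\}$. Hence $\E[|r_0|^2\,|\,X]\le2D(X)\le hk+2$ when $X\notin\cB$. The vector $r_0$ is a $\tau$-Lipschitz function of $W$ and is independent of $V$. By Gaussian concentration, outside an event of negligible probability,
\[
r_0\cdot V\le\big(\sqrt{hk+2}+\tau\sqrt{2q}\big)\sqrt{2q}\le1/\tau .
\]
We conclude by the Cauchy--Schwarz inequality, since $\E(r_0\cdot V)^2\le p$.

(b) Let first $\psi\in C_c^\infty$ and $\theta=\nabla\psi$. We have $\E[r_0|X]=-\nabla D(X)$. By the Gaussian Poincar\'e inequality and $\tau^2H^2\preceq H$, the conditional variance of $\theta\cdot r_0$ is at most $\theta^\top\E[H(Y)|X]\theta=\theta^\top(H+\nabla^2D)\theta$. Consequently
\[
\E(\theta\cdot r_0)^2\le\E_\pi\Theta,\qquad\text{where }\ \Theta=(\theta\cdot\nabla D)^2+\theta^\top(H+\nabla^2D)\theta,
\]
and both terms of $\Theta$ are nonnegative.

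Put $\Gamma=\|\nabla\theta\|_{\rm HS}^2+\theta^\top H\theta$ and $\mathrm{div}_\pi u=\mathrm{div}\,u-u\cdot\nabla f$. Differentiation shows that $\Gamma=\mathrm{div}_\pi((\nabla\theta)\theta)-\theta\cdot\nabla L\psi$. Multiplying by a $C^{1,1}$ function $b$ and integrating by parts, we get
\begin{equation}\label{weighted}
\E_\pi[\theta^\top\nabla^2b\,\theta]=\E_\pi[b\,\Gamma]-\E_\pi[b\,(L\psi)^2]-2\E_\pi[L\psi\ \theta\cdot\nabla b].
\end{equation}
Take $b=\Phi(D-h\mathcal I/2)$, where $\Phi\in C_c^\infty(\RR)$ is a fixed function equal to the exponential on $[-1,1]$. Outside $\cB$,
\[
\theta^\top\nabla^2b\,\theta=b\,(\Theta-\theta^\top H\theta)\ge e^{-1}\Theta-e\,\theta^\top H\theta .
\]
On $\cB$, both $\Theta$ and $|\theta^\top\nabla^2b\,\theta|$ are $\lesssim p|\theta|^2$, because $|\nabla D|^2\le p$ and $\|\nabla^2D\|\le1$. By \eqref{bochner} and \eqref{weighted},
\[
\E_\pi\Theta\lesssim\|L\psi\|_2^2+\|L\psi\|_2(\E_\pi\Theta)^{1/2}+p\,\E_\pi[\mathbf 1_\cB|\theta|^2].
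\]
Thus $\E(\theta\cdot r_0)^2\lesssim\|L\psi\|_2^2+p\,\E_\pi[\mathbf 1_\cB|\theta|^2]$. Both sides are continuous for the graph norm of $L$, so the inequality extends to the domain of $L$, and (b) follows.
\end{proof}

In the rest of the proof we only use \eqref{err} and the boundedness of $s$. We may also assume that $s$ is Lipschitz. Indeed, apply Lusin's theorem to the sum of $\pi$, $\pi_h$ and the expected counting measure of the queries. It gives a bounded continuous field that satisfies \eqref{err} and produces the same execution with probability arbitrarily close to one. This field is a locally uniform limit of uniformly bounded Lipschitz fields. Along such a sequence the outputs converge almost surely, and the total variation distance is lower semicontinuous for weak convergence.

\subsection{Mixing rate of the ideal process}

The \emph{ideal process} differs from the algorithm in two ways. The term $\err(X_t)\,dt$ is added to $dV_t$, and bounces occur at the rate $(r\cdot V)_+$ instead of $(r\cdot V)_+\wedge1/\tau$. In the variables $(x,v,w)$, a flip is the map $w\mapsto-w$, and the generator between flips is
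\begin{align*}
\mathcal L={}&(v\cdot\nabla_x-\nabla f\cdot\nabla_v)+\tau^{-1}(w\cdot\nabla_v-v\cdot\nabla_w)+\gamma(\Delta_v-v\cdot\nabla_v)\\
&+\gamma(\Pi-\mathrm{Id})+\big\{r\cdot\nabla_v+(r\cdot v)_+(\mathsf R-\mathrm{Id})\big\}.
\end{align*}
Here $r=s(x)-s(x+\tau w)$, the operator $\Pi$ integrates out $(v,w)$, and $\mathsf R$ reflects $v$ in the hyperplane $r^\perp$.

Applied to a test function $\phi$, each of the five terms has $\mu$-integral zero. For the last one, the two contributions are $\E[(r\cdot v)\phi]$ and $-\E[(r\cdot v)\phi]$. The drift is Lipschitz, $r$ is bounded and bounces preserve $|v|$, so the martingale problem is well posed. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, $\mu$ is invariant, and this remains true if the refreshments are removed. Flips preserve $\mu$ as well. The law of the ideal process at time $t$ is therefore $(1+g_t)\mu$ with $0\le1+g_t\le\beta$. Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$.

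\begin{proposition}\label{prop:mix}
For a universal $c>0$, we have $\|g_t\|\lesssim\beta e^{-c\gamma t}+\beta\delta+\omega$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Write $a=\Pi g_t$ and $g^\perp=g_t-a$. Until the last step, we work between two flips.

\textbf{Step 1: dissipation.} Let $S_\epsilon$ be the strongly continuous contraction semigroup that propagates densities when the refreshments are removed. Duhamel's formula gives $g_{t+\epsilon}=e^{-\gamma\epsilon}S_\epsilon g_t+\gamma\epsilon\,a+o(\epsilon)$ in $L^2(\mu)$. Hence the upper right derivative of $\|g_t\|^2$ is at most $-2\gamma\|g^\perp\|^2$.

\textbf{Step 2: the corrector.} Let $\varphi\in[0,\varpi]$ be the time elapsed since the last flip (or since the start), divided by $\tau$. Set
\[
u=v\sin\varphi+w\cos\varphi,\qquad\psi=(m-L)^{-1}a,\qquad\theta=\nabla\psi,\qquad\mathcal A(t)=\langle g_t,u\cdot\theta\rangle .
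\]
Just before a flip $u=-w$, and just after it $u=w$. Thus $\mathcal A$, like $\|g_t\|$, is continuous at flips. Since $a$ is centered, the spectral theorem and \eqref{bochner} give
\[
\|L\psi\|\le\|a\|,\qquad\gamma\|\theta\|\le\tfrac12\|a\|,\qquad\langle a,L\psi\rangle\le-\tfrac12\|a\|^2,\qquad\|\theta\|_\infty\lesssim\beta/\sqrt m .
\]
Lemma~\ref{lem:res}(b) and \eqref{err} then yield $\|\theta\cdot r\|\lesssim\|a\|+\eta$, where $\eta=\beta\delta+\omega$.

\textbf{Step 3: derivative of the corrector.} For fixed $\theta$, the rotation term of $\mathcal L$ cancels the time derivative of $u$. With $n=r/|r|$ (any unit vector if $r=0$), we find
\begin{align*}
(\partial_t+\mathcal L)(u\cdot\theta)={}&\sin\varphi\,L\psi+\big(u^\top\nabla^2\psi\,v-\sin\varphi\,\Delta\psi\big)\\
&+\sin\varphi\,(\theta\cdot r)\big(1-2(n\cdot v)_+^2\big)-\gamma(u+v\sin\varphi)\cdot\theta .
\end{align*}
Dynkin's formula applies for $\psi\in C_c^\infty$, and then on the domain of $L$ by density. The last three terms are annihilated by $\Pi$. Their norms are at most $\sqrt2\|L\psi\|$, $\sqrt5\|\theta\cdot r\|$ and $2\gamma\|\theta\|$, respectively.

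It remains to differentiate $\theta$. In the weak sense, $\partial_ta=\nabla^*\Pi(vg_t)$, where $\nabla^*$ is the adjoint of $\nabla$ in $L^2(\pi)$. As $\nabla(m-L)^{-1}\nabla^*$ is a contraction, $\|\partial_t\theta\|\le\|g^\perp\|$. Also $\|\Pi(ug_t)\|\le\|g^\perp\|$. Altogether, for universal constants $c_1,c_2$,
\begin{align*}
\mathcal A'&\le-\tfrac12\sin\varphi\,\|a\|^2+c_1\|g^\perp\|(\|a\|+\eta)+\|g^\perp\|^2\\
&\le-\big(\tfrac12\sin\varphi-\tfrac1{20}\big)\|a\|^2+c_2\|g^\perp\|^2+\eta^2 .
\end{align*}

\textbf{Step 4: conclusion.} Let $\mathcal H=\|g_t\|^2+\lambda\gamma\mathcal A$, where $\lambda>0$ is a small universal constant. We have $|\gamma\mathcal A|\le\|g_t\|^2/4$. By Steps 1 and 3, the upper right derivative of the continuous function $\mathcal H$ is at most
\[
-\lambda\gamma\big(\tfrac12\sin\varphi-\tfrac1{10}\big)\mathcal H+\lambda\gamma\eta^2 .
\]
The factor in parentheses has period $\varpi\tau\le\varpi/\gamma$ and mean $1/\varpi-1/10>1/5$. Gronwall's inequality gives $\mathcal H(t)\lesssim e^{-\lambda\gamma t/5}\mathcal H(0)+\eta^2$, which is the claim.
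\end{proof}

\subsection{Proof of Theorem~\ref{th:up}}

Realize the bounces by thinning a Poisson random measure. The ideal process is obtained by running the algorithm without the cap on the bounce rate, with $B$ replaced by
\[
\tilde B_t=B_t+(2\gamma)^{-1/2}\int_0^t\err(X_{t'})\,dt'.
\]
Its law at each time is at most $\beta\mu$. By Lemma~\ref{lem:res}(a) and \eqref{err}, the probability that restoring the cap changes the trajectory is at most
\[
\beta T\,\E_\mu(r\cdot V-1/\tau)_+\lesssim\beta T\delta\sqrt m+\omega .
\]
By Girsanov's theorem, the Kullback--Leibler divergence of the inputs containing $\tilde B$ from the inputs containing $B$ is at most
\[
\frac1{4\gamma}\int_0^T\E|\err(X_t)|^2\,dt\lesssim\beta T\delta^2\sqrt m+\omega .
\]
Pinsker's inequality and Proposition~\ref{prop:mix} now give, for the output of the algorithm,
\[
\TV(\mathrm{Law}(X_T),\pi)\lesssim\beta e^{-c\gamma T}+\omega+\beta\delta\gamma T.
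\]
For large $C$, the first two terms contribute at most $\varepsilon$.

Finally, the number of evaluations is at most $1+T/(\varpi\tau)$ plus a Poisson variable of mean $T(\gamma+1/\tau)\ge3\log(1/\varepsilon)$. This variable exceeds twice its mean with probability at most $\varepsilon$. \qed

\section{Proof of the lower bound}\label{sec:plow}

Put $n=p/\kappa$. The assumptions read
\begin{equation}\label{regime}
\sqrt n\ge\sqrt C\,\kappa\Lambda^2,\qquad\kappa\le p\le1/\delta .
\end{equation}
The constant $C$ is chosen last, and it forces $p$ to be large. Constants hidden in $\lesssim$ are universal, while $c_J$ denotes constants that depend only on $J$. For a differentiable function $F$, we write $D_F(y',y)=F(y')-F(y)-\nabla F(y)\cdot(y'-y)$.

\subsection{Construction of the potential}

Fix a smooth even function $\chi:\RR\to[0,1]$ that equals $1$ on $[-2,2]$ and vanishes outside $(-3,3)$. Define $\varrho$ by $\varrho''=\chi$ and $\varrho(0)=\varrho'(0)=0$. Fix also a smooth, odd and nondecreasing function $\zeta$ that equals $1$ on $[1/10,\infty)$. Set
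\[
K(x)=\frac1{4\kappa}\sum_{i=1}^p\varrho(\kappa x_i),\qquad z(x)=\big(\zeta(\kappa x_i)\big)_{i\le p},\qquad A(x)=\{i:|\kappa x_i|\le3\}.
\]
Let $f_0=\frac12|x|^2+K$ and $\pi_0\propto e^{-f_0}$. This is a product measure with symmetric marginals. Their densities are at most $1$, because $0\le\varrho(t)\le3|t|$ and $\int e^{-x^2/2-3|x|/4}dx\ge1$. Hence
\begin{equation}\label{base}
\pi_0(z_i=1)\ge0.45,\qquad\pi_0(|A(x)|>12n)\le e^{-2n},
\end{equation}
the second bound being Chernoff's inequality with $\E|A|\le6n$.

Let $G$ be the smooth centered Gaussian field on $\RR^p$ with covariance $\sigma^2\rho(z,z')$, where
\[
\rho(z,z')=e^{-|z-z'|^2/(2\ell^2)},\qquad\sigma^2=200\Lambda,\qquad\ell^2=b^2\kappa\Lambda\sqrt n .
\]
Here $b\ge1$ is a universal constant that is fixed in Lemma~\ref{lem:two}. Note that $\ell\ge b\kappa\Lambda$ by \eqref{regime}. We set $U(x)=G(z(x))$.

For $S\subset\{1,\ldots,p\}$, let $Z_S(x)=\{z\in[-1,1]^p:z_i=z_i(x)\text{ for }i\notin S\}$, and let $\nabla_S$ denote differentiation in the coordinates of $S$. We call $x$ \emph{regular} if
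\begin{itemize}\itemsep=0pt
\item[(R1)] $|A(x)|\le12n$;
\item[(R2)] $\ell|\nabla_SG|+\ell^2\|\nabla_S^2G\|\le c_0\Lambda\sqrt{|S|+n}$ on $Z_S(x)$, for every $S\supset A(x)$;
\item[(R3)] $\|\nabla G(z(x))\|_\infty\le1/(b\kappa)$.
\end{itemize}

\begin{lemma}\label{lem:reg}
For a universal $c_0$ that does not depend on $b$, a point $x\sim\pi_0$ independent of $G$ is regular with probability at least $1-\delta^{400}$.
\end{lemma}

\begin{proof}
Fix $x$ and $S$. Consider the Gaussian processes $\sigma^{-1}\ell\,\theta\cdot\nabla G(z)$ and $\sigma^{-1}\ell^2\theta^\top\nabla^2G(z)\theta$, indexed by $z\in Z_S(x)$ and by the unit vectors $\theta\in\RR^S$. Their variances are at most $3$, and their canonical metrics are $\lesssim|z-z'|+|\theta-\theta'|$. Dudley's bound shows that their expected suprema are $\lesssim\sqrt{|S|\log p}$. By the Borell--TIS inequality (see \cite{AT} for both tools), (R2) fails for this $S$ with probability at most $e^{-2(|S|+n)\Lambda}$ if $c_0$ is large. There are at most $e^{j\Lambda}$ sets of size $j$, so (R2) fails with probability at most $2e^{-2n\Lambda}$.

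Each $\partial_iG(z(x))$ has variance $\sigma^2/\ell^2$. Thus (R3) fails with probability at most $2p\,e^{-\sqrt n/(400\kappa)}$. We conclude by \eqref{base} and \eqref{regime}.
\end{proof}

Let $\cR$ be the open set of points at distance less than $1/\kappa$ from some regular point.

\begin{lemma}\label{lem:two}
If $b$ is large enough, then $|D_U(y',y)|\le D_K(y',y)$ for all $y\in\cR$ and all $y'\in\RR^p$.
\end{lemma}

\begin{proof}
Let $x$ be regular with $|y-x|<1/\kappa$. Write $t=\kappa y$, $t'=\kappa y'$, $z=z(y)$, $z'=z(y')$ and
\[
d=\sum_iD_\varrho(t_i',t_i)=4\kappa D_K(y',y).
\]
For a function $u$ of one variable, $D_u(t_i',t_i)$ is the integral of $|t_i'-v|\,u''(v)$ over the interval between $t_i$ and $t_i'$. The functions $\zeta$ and $(\zeta-\zeta(t_i))^2$ both satisfy $|u''|\lesssim\chi$. Therefore
\begin{equation}\label{breg}
\sum_i|D_\zeta(t_i',t_i)|\lesssim d,\qquad|z'-z|^2\lesssim d .
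\end{equation}
If $i\notin A(x)$, then $|t_i|>2$ and $z_i=z_i(x)=\pm1$. If in addition $z_i'\ne z_i$, then $z_it_i'<1/10$, and so $D_\varrho(t_i',t_i)\ge1$. The set $S=A(x)\cup\{i:z_i'\ne z_i\}$ thus satisfies $|S|\le12n+d$, and both $z$ and $z'$ belong to the convex set $Z_S(x)$. We now use the decomposition
\[
D_U(y',y)=D_G(z',z)+\sum_i\partial_iG(z)\,D_\zeta(t_i',t_i).
\]

We have $z\in Z_{A(x)}(x)$ and $|z-z(x)|\lesssim1$. Applying (R2) to $A(x)\cup\{i\}$ and then (R3), we get $|\partial_iG(z)|\lesssim1/(b\kappa)$ for every $i$. By \eqref{breg}, the sum is $\lesssim d/(b\kappa)$ in absolute value.

If $d\le n$, the Hessian bound in (R2) gives $|D_G(z',z)|\lesssim\Lambda\sqrt n\,\ell^{-2}d=d/(b^2\kappa)$. If $d>n$, the gradient bound gives $|D_G(z',z)|\lesssim\Lambda\sqrt d\,\ell^{-1}\sqrt d\le d/(b\kappa)$. Hence $|D_U(y',y)|\le d/(4\kappa)$ for large $b$.
\end{proof}

Suppose that $\cR$ is not empty, and let $F=K+U$. For $y\in\cR$, let $l_y$ be the affine function tangent to $F$ at $y$. Since $0\preceq\nabla^2K\preceq\frac\kappa4I_p$, Lemma~\ref{lem:two} gives
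\[
l_y\le F\le P_y:=l_y+\tfrac\kappa4|\cdot-y|^2\qquad\text{on }\RR^p .
\]
Let $\hat F$ be the convex envelope of $\inf_{y\in\cR}P_y$. Then $l_y\le\hat F\le P_y$ for every $y\in\cR$, so $\hat F=F$ on $\cR$. The Legendre transform $\hat F^*=\sup_yP_y^*$ is $(2/\kappa)$-strongly convex, so $\nabla\hat F$ is $(\kappa/2)$-Lipschitz. Our potential is
\[
f=\tfrac12|x|^2+\hat F .
\]
It is $1$-strongly convex, its gradient is $\kappa$-Lipschitz, and it coincides on $\cR$ with the smooth function $f_0+U$.

\subsection{Construction of the oracle}

Let $\cJ u(x)=(\partial^\alpha u(x))_{|\alpha|\le J}$, a vector with at most $(p+1)^J$ entries. Partition $\RR^p$ into the cubes $\prod_i[j_ia,(j_i+1)a)$, $j\in\mathbb Z^p$, where $a>0$ is chosen below. Let $c(x)$ be the center of the cube containing $x$. To each center $c$ we attach an independent standard Gaussian vector $\xi_c$, and we set
\[
\tilde\cJ(c)=\cJ U(c)+\eta\,\xi_c,\qquad\eta=\delta^{J+2}.
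\]
Let $\tilde U(c)$ be the entry of order zero of $\tilde\cJ(c)$. We call $c$ \emph{accepted} if
\[
|A(c)|\le12n\qquad\text{and}\qquad\tilde U(c)\le-\sigma^2/3 .
\]
At a point $x$, the oracle returns $\cJ f_0(c)+\tilde\cJ(c)$ if $c=c(x)$ is accepted, and $0$ otherwise. The gradient part of the answer is then projected on the centered ball of radius $\delta^{-3}$, which defines $s(x)$. Given $(G,\xi)$, the oracle is a deterministic function.

Let $\cT$ be the set of regular points $x$ such that, with $c=c(x)$,
\[
U(x)\le-\frac{\sigma^2}2,\qquad A(c)=A(x),\qquad|\cJ f_0(c)-\cJ f_0(x)|+|\tilde\cJ(c)-\cJ U(x)|\le\frac\delta2 .
\]
For $x\in\cT$, the center $c(x)$ is accepted and the answer, before projection, is within $\delta/2$ of $\cJ f(x)$. Finally, let $w(x)=e^{-U(x)-\sigma^2/2}$, so that $\E w(x)=1$.

\begin{proposition}\label{prop:inst}
If $a$ is small enough, then the following holds with probability at least $1/2$ over $(G,\xi)$.
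\begin{itemize}\itemsep=0pt
\item[(a)] We have $\pi(\cT^c)\le\delta^{17}$, and $\pi=w\pi_0/Z$ on $\cT$ for some $Z\in[0.99,1.01]$.
\item[(b)] For every $i$, we have $\pi(z_i=1)\ge0.44$ and $\pi(\cT\cap\{x_i<0\})\ge0.49$.
\item[(c)] The potential $f$ is in $\mathcal F(1,\kappa,8n)$, and the oracle is $\delta$-accurate of order $J$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: first moment.} We bound $\E\int_{\cT^c}w\,d\pi_0$. Since $\E w(x)^2=\delta^{-200}$, Lemma~\ref{lem:reg} and the Cauchy--Schwarz inequality show that irregular points contribute at most $\delta^{100}$. Under the weight $w(x)$, the variable $U(x)$ has law $\mathcal N(-\sigma^2,\sigma^2)$. The points with $U(x)>-\sigma^2/2$ thus contribute at most $e^{-\sigma^2/8}=\delta^{25}$. The event $\eta|\xi_c|>\delta/4$ is independent of $G$ and has probability at most $\delta^{100}$. The contribution of the remaining points of $\cT^c$ tends to zero with $a$, by dominated convergence. The total is at most $2\delta^{25}$ for small $a$. With probability at least $3/4$, we therefore have
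\begin{equation}\label{first}
\int_{\cT^c}w\,d\pi_0\le\delta^{20}.
\end{equation}

\textbf{Step 2: second moment.} We have $\E[w(x)w(x')]=\exp\{\sigma^2\rho(z(x),z(x'))\}$. For independent $x,x'\sim\pi_0$, each coordinate satisfies $|z_i(x)-z_i(x')|=2$ with probability at least $0.4$. By Hoeffding's inequality, $|z(x)-z(x')|^2\ge p$ except with probability $e^{-p/25}$. For every fixed Borel set $E$, \eqref{regime} then gives
\[
\Var\int_Ew\,d\pi_0\le e^{\sigma^2-p/25}+\exp\big\{\sigma^2e^{-p/(2\ell^2)}\big\}-1\le\delta^3 .
\]
By Chebyshev's inequality, with probability at least $3/4$,
\begin{equation}\label{second}
\Big|\int_Ew\,d\pi_0-\pi_0(E)\Big|\le10^{-3}
\end{equation}
simultaneously for the $2p+1$ sets $\RR^p$, $\{z_i=1\}$ and $\{x_i<0\}$. We assume \eqref{first} and \eqref{second} from now on. In particular, $\cT$ and $\cR$ are not empty.

\textbf{Step 3: the mass outside $\cR$.} On $\cR$ we have $\pi=w\pi_0/Z$ for some $Z>0$, and hence $\pi(\cR\setminus\cT)\le2\delta^{20}\pi(\cT)$. The function $\phi=(1-\kappa\,\mathrm{dist}(\cdot,\cT))_+$ equals $1$ on $\cT$ and $0$ outside $\cR$. The Poincar\'e inequality for $\pi$ yields
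\[
\pi(\cT)\,\pi(\cR^c)\le\Var_\pi\phi\le\kappa^2\pi(\cR\setminus\cT)\le2\kappa^2\delta^{20}\pi(\cT).
\]
So $\pi(\cT^c)\le\delta^{17}$. As $Z=\int_\cT w\,d\pi_0/\pi(\cT)$, claims (a) and (b) follow from \eqref{base}, \eqref{first} and \eqref{second}.

\textbf{Step 4: proof of (c).} At a point $x\in\cT$, we have $\partial_i^2\hat F=0$ for $i\notin A(x)$. Thus $\Delta f\le p+12n\kappa/2=7p$ on $\cT$, and $\E_\pi\Delta f\le7p+\kappa p\delta^{17}\le8p$. Lemma~\ref{lem:mom}, after scaling, gives $\|\nabla f\|_{L^4(\pi)}^2\lesssim p$. Comparing $s$ with the projection of $\nabla f$ on the ball of radius $\delta^{-3}$, we get
\[
\|s-\nabla f\|_{L^2(\pi)}\le\frac\delta2+2\delta^{-3}\pi(\cT^c)^{1/2}+\delta^3\|\nabla f\|_{L^4(\pi)}^2\le\delta .
\]
The other entries of the answer are accurate on $\cT$.
\end{proof}

\subsection{Progress made in one round}

Let $\bQ$ be the law of $(X_0,G,\xi)$ that has density $w(X_0)$ with respect to the law under which $X_0\sim\pi_0$ is independent of $(G,\xi)$. By the Cameron--Martin formula, under $\bQ$ we have $X_0\sim\pi_0$ and
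\[
G=G'-\sigma^2\rho(z(X_0),\cdot),
\]
where $G'$ is a copy of the centered field, and $X_0$, $G'$ and $\xi$ are independent.

Consider an algorithm that makes at most $1/\delta$ queries in $N$ rounds. We regard its output as one more query, made in round $N+1$, and we identify each query with the center of its cube.

\begin{proposition}\label{prop:loc}
There is a number $R_1\le c_J\sqrt\kappa\,n^{3/4}\Lambda$ with the following property. Outside an event of $\bQ$-probability $\delta$, if $|A(X_0)|\le12n$, then every accepted query $c$ of every round $j\le N+1$ satisfies
\[
\|z(c)-z(X_0)\|_1\le jR_1 .
\]
\end{proposition}

\begin{proof}
Let $R^2=b_J\Lambda\ell^2$, with $b_J$ chosen below, and let $R_1=\sqrt{24n}\,R+R^2/2$. By \eqref{regime}, $R^2\le n$, so $R_1$ has the announced size. If $|A(x)|$ and $|A(x')|$ are at most $12n$, then all but $24n$ entries of $z(x)-z(x')$ belong to $\{0,\pm2\}$. For such points,
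\begin{equation}\label{l1l2}
|z(x)-z(x')|\le R\quad\Longrightarrow\quad\|z(x)-z(x')\|_1\le R_1 .
\end{equation}

Condition on the internal randomness of the algorithm and on $X_0$, with $|A(X_0)|\le12n$. We define a modified execution. A query $c$ of round $j$ is \emph{opened} if $|A(c)|\le12n$ and $\|z(c)-z(X_0)\|_1\le jR_1$. In that case $\tilde\cJ(c)$ is revealed and the true answer is given. All other queries receive the answer $0$, and nothing is revealed. The two executions coincide unless some unopened query of the modified execution is accepted. It suffices to bound the probability of this event.

Let $c$ be an unopened query of round $j$ with $|A(c)|\le12n$. It is determined by the vectors revealed in the earlier rounds. By \eqref{l1l2}, $z(c)$ is at Euclidean distance more than $R$ from $z(X_0)$, and from $z(c')$ for every center $c'$ opened in those rounds. In particular, $\xi_c$ has not been used.

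Each observation is a linear function of $(G',\xi)$ selected on the basis of the earlier ones, so the usual formula for Gaussian conditioning applies. Given the earlier rounds, $\tilde U(c)$ is Gaussian with variance at most $\sigma^2+1$ and mean
\begin{equation}\label{mean}
-\sigma^2\rho(z(X_0),z(c))+v^\top(\Sigma+\eta^2I)^{-1}y .
\end{equation}
Here $y$ lists the vectors $\cJ(G'\circ z)(c')+\eta\xi_{c'}$ at the distinct centers opened so far. The matrix $\Sigma\succeq0$ is the prior covariance of their noiseless parts, and $v$ is the prior covariance of these parts with $G'(z(c))$.

The vectors $v$ and $y$ have at most $(p+1)^J/\delta$ entries. Differentiating the kernel shows that each entry of $v$ is at most $c_J\sigma^2\kappa^Je^{-R^2/(4\ell^2)}$ in absolute value. Hence $|v|\le\delta^{b_J/4-c_J}$. Dudley's bound gives $\E\sup_{[-1,1]^p}|\partial^\alpha G'|\le c_J\sigma p$ for $|\alpha|\le J$, and the noise vectors at successively opened distinct centers are independent standard Gaussian vectors. By Markov's inequality, $|y|\le\delta^{-c_J}$ throughout the execution, except with probability $\delta/2$.

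Since $\|(\Sigma+\eta^2I)^{-1}\|\le\delta^{-2J-4}$, we can choose $b_J$ so that \eqref{mean} is at most $1$ in absolute value whenever $|y|\le\delta^{-c_J}$. The conditional probability that $c$ is accepted is then at most
\[
\exp\Big\{-\frac{(\sigma^2/3-1)^2}{2(\sigma^2+1)}\Big\}\le e^{-\sigma^2/20}=\delta^{10}.
\]
A union bound over the at most $1+1/\delta$ queries completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:low}}

Suppose that an algorithm with $N$ rounds and at most $1/\delta$ queries has error at most $1/4$ on every instance allowed in the theorem. Define
\[
\Xi=\|z(c(\hat X))-z(X_0)\|_1\ \mathbf 1\big\{c(\hat X)\text{ is accepted},\ |A(X_0)|\le12n\big\}.
\]
Since $\Xi\le2p\le2/\delta$, Proposition~\ref{prop:loc} gives $\E_\bQ\Xi\le(N+1)R_1+2$.

Now fix $(G,\xi)$ as in Proposition~\ref{prop:inst}. For each $i$, the law $\pi(\,\cdot\,|z_i=1)$ is $3$-warm. Started from it, the algorithm must return a point of $\cT\cap\{x_i<0\}$ with probability at least $0.49-0.25$. For $X_0\sim\pi$, we thus have
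\[
\bP\big(X_0\in\cT,\ z_i(X_0)=1,\ \hat X\in\cT,\ \hat X_i<0\big)\ge0.44\times0.24-\delta^{17}\ge0.105 .
\]
On this event, the indicator in $\Xi$ equals one and $z_i(X_0)-z_i(c(\hat X))\ge1$. Summing over $i$ and using $w\pi_0\ge0.99\,\pi$ on $\cT$, we get
\[
\int w(x)\,\E[\,\Xi\,|\,G,\xi,X_0=x]\,\pi_0(dx)\ge p/10 .
\]
This holds with probability at least $1/2$ over $(G,\xi)$, so $\E_\bQ\Xi\ge p/20$. Comparing the two bounds on $\E_\bQ\Xi$, we arrive at
\[
N+1\ge\frac{p/20-2}{R_1}\ge\frac{\sqrt\kappa\,n^{1/4}}{c_J\Lambda}=\frac{(\kappa p)^{1/4}}{c_J\Lambda}.
\]
By \eqref{regime}, $(\kappa p)^{1/4}/\Lambda\ge C^{1/4}$. For large $C$, it follows that $N>(\kappa p)^{1/4}/(C\Lambda)$, which proves the theorem. \qed

\end{document}
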